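\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tO}{\widetilde O}
\newcommand{\ab}{\bar\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\bvec}{\boldsymbol b}
\newcommand{\one}{\mathbf 1}
\newcommand{\s}[1]{\mathsf{#1}}

\title{The threshold for star decompositions\\ of random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delcourt, Greenhill, Isaev, Lidick\'y and Postle conjectured that $k$-star decompositions of the random $d$-regular graph have a threshold in $k$, equal to $k^+(d)-1$ or $k^+(d)$, where $k^+(d)$ is the first moment bound given by independent sets. We prove that a decomposition exists with high probability for every $d$ and every $2\le k<k^+(d)$. For all sufficiently large $d$ we also settle $k=k^+(d)$: the probability tends to $1$ if an explicit quantity $\Sigma_d$ is positive, and to $0$ otherwise. Hence the conjecture holds in full for all but finitely many degrees, and in each remaining degree at most one value of $k$ is undecided. No computer calculation is needed.
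\end{abstract}

\section{Introduction}\label{s:intro}

A \emph{$k$-star decomposition} of a graph splits its edge set into copies of $K_{1,k}$. We ask when the uniformly random $d$-regular graph $\G_{n,d}$ has one. The question was first answered for $(d,k)=(4,3)$ by Delcourt and Postle~\cite{DP}, and then studied in general by Delcourt, Greenhill, Isaev, Lidick\'y and Postle~\cite{DGILP}. Throughout, $d>k\ge2$ are fixed and $n\to\infty$ through the integers for which $2k$ divides $dn$. We write a.a.s.\ for ``with probability tending to $1$''.

\subsection{Connection to the independence ratio}

For $k>d/2$ put
\[ r=2k-d,\qquad \alpha=\frac r{2k}. \]
By directing edges towards the centres of their stars, we identify decompositions with orientations whose in-degrees all lie in $\{0,k\}$. The vertices of in-degree $0$, called \emph{leaves}, form an independent set of size $\alpha n$. Up to a polynomial factor, the expected number of independent sets of size $an$ is $e^{nh(a)}$, where
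\[ h(a)=(d-1)(1-a)\log(1-a)-a\log a-\tfrac d2(1-2a)\log(1-2a). \]
This concave function has a single zero $\ab$ in $(0,1/2)$. Let $k^+(d)$ be the largest $k$ for which $\alpha<\ab$. Then $k^+(d)=d/2+\log d+O(\log\log d)$, and a.a.s.\ there is no decomposition when $k>k^+(d)$; see~\cite[Theorem~1.3]{DGILP}.

The independence ratio of $\G_{n,d}$ converges to a constant $\alpha^*(d)\le\ab$~\cite{BGT}. Ding, Sly and Sun~\cite{DSS} showed for large $d$ that $\alpha^*(d)$ is given by the one-step replica symmetry breaking (1-RSB) formula of~\cite{BKZZ}, and that $\alpha^*(d)=\ab-O(d^{-2}\log^2d)$. Cs\'oka and Harangi~\cite{CH} recently gave a computer-assisted proof of the formula for all $d\ge20$.

\subsection{The threshold conjecture and existence results}

\begin{conjecture}[{\cite[Conjecture~1.1]{DGILP}}]\label{conj}
For each $d\ge3$ there is $k^*(d)\in\{k^+(d)-1,\,k^+(d)\}$ such that the probability that $\G_{n,d}$ has a $k$-star decomposition tends to $1$ for $2\le k\le k^*(d)$, and to $0$ for $k>k^*(d)$.
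\end{conjecture}

For $k\le d/2$, existence was proved in~\cite[Theorem~1.2]{DGILP} in several cases, including $k=2$, $k=d/2$ and all odd $k$. Harangi~\cite[Theorem~1.1]{H2} proved it whenever $2\le k<d/2-1$. This leaves $d\in\{2k+1,2k+2\}$ with $k$ even.

For $k>d/2$, the main theorem of~\cite[Theorem~1.4]{DGILP} gives existence when
\begin{equation}\label{eq:old}
d\ge4\quad\text{and}\quad d/2<k\le d/2+\max\{1,\tfrac16\log d\}.
\end{equation}
Further individual pairs are treated numerically in~\cite{DGILP} (for $d\le200$) and by Gerencs\'er and Harangi~\cite{GH}. The strongest general result is due to Harangi~\cite[Theorem~1.2]{H1}. Writing $\kappa_d=d/(2-2\alpha^*(d))$, it gives existence for sufficiently large $d$ and $d/2<k<\kappa_d-(\log d)^3/d$. As non-existence holds for $k>\kappa_d$, this decides every $k>d/2$ for a set of degrees of density one. Infinitely many degrees are missed, because $\kappa_d-d/2$ tends to infinity in steps of size $O(d^{-1}\log^2d)$.

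Our first theorem gives all the existence statements that the conjecture asserts outright, in every degree.

\begin{theorem}\label{thm:all}
If $d\ge3$ and $2\le k<k^+(d)$, then $\G_{n,d}$ a.a.s.\ has a $k$-star decomposition.
\end{theorem}

For $k>d/2+1$ we deduce it from the following explicit condition.

\begin{theorem}\label{thm:explicit}
If $r=2k-d\ge3$ and
\begin{equation}\label{eq:explicit}
\log\frac{2k}r\ \ge\ \frac r2+\frac{r^2}d,
\end{equation}
then $\G_{n,d}$ a.a.s.\ has a $k$-star decomposition.
\end{theorem}

\subsection{An exact criterion for the last value of $k$}

Let $\chi(0)=1$ and $\chi(j)=\min\{0,k-j\}$ for $j\ge1$. Define
\[ P=\sum_{j=0}^d\binom djx^j\lambda^{\chi(j)},\qquad Q=1+2x+\frac{x^2}\lambda,\qquad \Phi(x,\lambda)=\log P-\frac d2\log Q. \]

\begin{theorem}\label{thm:last}
There is a constant $d_0$ such that the following holds for $d\ge d_0$ and $k=k^+(d)$. The function $\Phi(x,\lambda)-\alpha\log\lambda$ has exactly one stationary point with $|x-\alpha|\le1/d$ and $\lambda>1$. If $\Sigma_d$ is its value there, then
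\[ \Pr\big(\G_{n,d}\text{ has a $k$-star decomposition}\big)\to\begin{cases}1&\text{if }\Sigma_d>0,\\0&\text{if }\Sigma_d\le0.\end{cases} \]
\end{theorem}

\begin{corollary}
Conjecture~\ref{conj} holds for every $d\ge d_0$, with $k^*(d)=k^+(d)$ if $\Sigma_d>0$ and $k^*(d)=k^+(d)-1$ otherwise.
\end{corollary}

If $\chi(j)$ were $0$ for $j>k$, then $\Phi$ would be the 1-RSB functional for independent sets. The negative values record that a centre cannot absorb more than $k$ edges. Their effect is tiny, but we cannot discard it, since we know no lower bound on $|\alpha^*(d)-\alpha|$. For the same reason we must cover the case $\Sigma_d=0$.

We do not prove the conjecture for every degree. The value $k=k^+(d)$ remains open for some $d<d_0$, for example when $(d,k)=(12,8)$. We have not computed $d_0$, and our estimates would make it very large.

\subsection{Outline of the paper}

Section~\ref{s:small} deals with $k\le d/2$. In Section~\ref{s:config} we prove Theorems~\ref{thm:all} and~\ref{thm:explicit}, using the small subgraph conditioning argument of~\cite{DGILP}, and set up the model needed for Theorem~\ref{thm:last}. The two halves of that theorem are proved in Sections~\ref{s:first} and~\ref{s:second}. Three maximisation lemmas are postponed to Section~\ref{s:max}.

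The plan for Theorem~\ref{thm:last} comes from Ding, Sly and Sun~\cite{DSS}: coarsen each solution to an object representing its cluster, and compute two moments of the number of such objects. Our objects are warning propagation fixed points. They extend the frozen configurations of~\cite{DSS}, in the two-bit encoding also used in~\cite{CH}. Following Frieze~\cite{Frieze}, we combine a weak second moment bound with concentration. The passage from an independent set to a decomposition through an orientation theorem follows Harangi~\cite{H1}.

\section{Small values of $k$}\label{s:small}

Here we prove Theorem~\ref{thm:all} for $k\le d/2$. By the results quoted above, we may assume that $k\ge3$ and $d=2k+s$ with $s\in\{1,2\}$. We use contiguity, as in~\cite[Section~1.4]{DGILP}, with one Eulerian factor; compare~\cite{Jafari}.

By~\cite[Corollary~4.17]{W}, $\G_{n,d}$ has the same a.a.s.\ properties as the union of independent graphs $G_1\sim\G_{n,2k-s}$ and $G_2\sim\G_{n,2s}$, conditioned to be edge-disjoint. (If $s=1$ then $n$ is even.) The conditioning event has probability bounded away from zero. Since $2k$ divides $(2k+s)n$, it divides $(2k-s)n$. So $G_1$ a.a.s.\ has a $k$-star decomposition, by~\eqref{eq:old}.

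Direct its edges \emph{away} from the centres, so that every in-degree in $G_1$ is $k-s$ or $2k-s$. An Eulerian orientation of $G_2$ adds $s$ to each in-degree. Every vertex now has $k$ or $2k$ incoming edges, and these form one or two $k$-stars.\qed

\section{Configuration model}\label{s:config}

In the configuration model each vertex of $V=[n]$ has $d$ \emph{points}, and the $dn$ points are paired uniformly at random to give a multigraph $G$. Properties holding a.a.s.\ in this model hold a.a.s.\ for $\G_{n,d}$~\cite{W}. We write $M(N)=(N-1)!!$ for the number of pairings of $N$ points, and $e(U)$ for the number of edges of $G[U]$. Edges are counted with multiplicity, and a loop is a cycle.

Entropy and relative entropy are denoted by $H$ and $\KL$, and $\nu[g]$ is the integral of $g$ against $\nu$. We will use the standard inequality
\begin{equation}\label{eq:DV}
\KL(\nu\|\nu')\ge\nu[g]-\log\nu'[e^g].
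\end{equation}

\subsection{Proof of Theorem~\ref{thm:all} and Theorem~\ref{thm:explicit}}

Let $p_i=\binom ki\binom{d-k}i/\binom dk$ for $0\le i\le d-k$. For a nonnegative vector $\bvec=(b_0,\dots,b_{d-k})$ put $\beta=\sum b_i$ and $\gamma=\sum(k-i)b_i$. On the set $K$ of such vectors with $1-2\alpha\le\beta\le1-\alpha$, define
\[ \varphi(\bvec)=g(\gamma)+g(\tfrac d2-\gamma)-2g(1-\alpha-\beta)-g(2\alpha-1+\beta)-\sum_ib_i\log\frac{b_i}{p_i}, \]
where $g(y)=y\log y$. Let $b_i^*=(1-\alpha)^2p_i$. The next statement is what is proved in~\cite[Section~5.2]{DGILP}, where the assumptions on $k$ are used only to verify the hypotheses listed here.

\begin{theorem}[\cite{DGILP}]\label{thm:SSCM}
Suppose that $d\ge5$, $d/2<k<d$ and $(r-1)^2<d-1$. If $\bvec^*$ is the unique maximiser of $\varphi$ on $K$, then $\G_{n,d}$ a.a.s.\ has a $k$-star decomposition.
\end{theorem}

We prove the following in Section~\ref{ss:max1}.

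\begin{lemma}\label{lem:max1}
If $r\ge3$ and \eqref{eq:explicit} holds, then $\bvec^*$ is the unique maximiser of $\varphi$ on $K$.
\end{lemma}

Condition~\eqref{eq:explicit} gives $d/r\ge e^{r/2}-1\ge r$, so the other hypotheses of Theorem~\ref{thm:SSCM} hold too. This proves Theorem~\ref{thm:explicit}.

For $|t|\le1$ let $\zeta(t)=\frac12g(1+t)+\frac12g(1-t)=\sum_{i\ge1}\frac{t^{2i}}{2i(2i-1)}$. As $\zeta(1)=\log2<0.7$,
\begin{equation}\label{eq:zeta}
t^2/2\le\zeta(t)\le t^2/2+t^4/5.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Section~\ref{s:small} and~\eqref{eq:old}, it suffices to check~\eqref{eq:explicit} when $r\ge3$. Put $m=r/d$ and $y=(r+2)/d<1$. Since $k+1\le k^+(d)$,
\[ 0<(1+y)\,h\Big(\frac y{1+y}\Big)=g(1+y)-g(y)-d\zeta(y)\le y+\frac{y^2}2-y\log y-\frac{dy^2}2. \]
Hence $r/2<\log(1/y)+y/2$, which forces $y<1/3$. Then $\log(1+m)\ge5m/6\ge y/2$, so
\[ \log\frac{2k}r=\log\Big(1+\frac1m\Big)>\frac r2+\log\Big(1+\frac2r\Big). \]
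It follows that $1/m>(1+2/r)e^{r/2}-1\ge r(r+1)/2$. (The middle term exceeds $6,10,16,25$ for $r=3,4,5,6$, and $e^{r/2}\ge1+r(r+1)/2$ for $r\ge7$.) Therefore $\log(1+2/r)\ge2/(r+1)\ge rm=r^2/d$, giving~\eqref{eq:explicit}.
\end{proof}

\subsection{Warnings}

For any multigraph $G$, let $W(G)$ be the maximum of $\sum_v\chi(d^-(v))$ over all orientations, where $d^-$ denotes in-degree.

A \emph{labelling} $\omega$ gives each point (edge-end) $p$ a bit $\omega_p$, and we say that $p$ \emph{receives a warning} if $\omega_p=1$. Let $j_v$ be the number of warnings received at $v$. The bit \emph{sent} from a point $p$ of $v$ is
\[ \eta_p=\chi(j_v-\omega_p)-\chi(j_v-\omega_p+1)=\one\{j_v-\omega_p=0\text{ or }j_v-\omega_p\ge k\}. \]
The \emph{type} of $p$ is $\s n$, $\s i$, $\s o$ or $\s b$ (null, in, out, both) when $(\omega_p,\eta_p)$ is $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$, respectively. \emph{Reversal} swaps $\s i$ and $\s o$ and fixes the other types. A labelling is a \emph{fixed point} if the two ends of every edge have reverse types.

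Let $w(j)$ be $\chi(j)$ plus half the number of points of type $\s b$ at a vertex receiving $j$ warnings, and put $\val(\omega)=\sum_vw(j_v)$. The possibilities are as follows.
\[
\begin{array}{l|ccccc}
 &j=0&j=1&2\le j<k&j=k&j>k\\\hline
\text{type if }\omega_p=1&-&\s b&\s i&\s i&\s b\\
\text{type if }\omega_p=0&\s o&\s n&\s n&\s o&\s o\\
w(j)&1&1/2&0&0&k-j/2
\end{array}
\]

\begin{lemma}\label{lem:forest}
A forest $T$ has exactly one fixed point, and its value is $W(T)$.
\end{lemma}

\begin{proof}
The bit sent along an edge is determined recursively by the subtree behind that edge. This gives existence and uniqueness.

Root each component. Let $W_u$ be the value of $W$ on the subtree rooted at $u$, and let $W'_u$ be the same maximum when $u$ has one extra incoming edge. We show by induction that $u$ sends the bit $W_u-W_u'$ to its parent. Suppose that $i$ children of $u$ send a warning. An additional incoming edge costs $u$ either $0$ or $1$, so it is optimal to direct exactly these $i$ child edges towards $u$. Thus $W_u=\chi(i)+\sum_cW_c$ and $W'_u=\chi(i+1)+\sum_cW_c$, with sums over the children, which completes the induction.

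Finally, $\chi(i)=\chi(j_u)+1$ if $u$ has a parent edge of type $\s b$, and $\chi(i)=\chi(j_u)$ otherwise. Summing over $u$ proves the lemma.
\end{proof}

For a distribution $\nu$ on $\{0,1\}^d$, let $\pi_\nu$ be the law of the type of a uniformly chosen point. Call $\nu$ \emph{balanced} if $\pi_\nu$ is invariant under reversal, and put
\[ F(\nu)=H(\nu)-\tfrac d2H(\pi_\nu). \]
The same definitions apply to distributions on $\{0,1\}^d\times\{0,1\}^d$, with pairs of types reversed simultaneously.

Consider a labelling with $N_\sigma$ points of type $\sigma$. If $N_{\s i}=N_{\s o}$ and $N_{\s b}$ is even, it is a fixed point of the random pairing with probability
\begin{equation}\label{eq:compat}
M(N_{\s n})\,N_{\s o}!\,M(N_{\s b})/M(dn),
\end{equation}
and otherwise it never is. By Stirling's formula, the expected number of fixed points with a given feasible empirical distribution $\nu$ is $e^{nF(\nu)}$ up to a polynomial factor. The same calculation applies to pairs of fixed points.

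\subsection{Choosing the parameters}\label{ss:param}

From now on, except in Section~\ref{ss:max1}, $d$ is large and $k=k^+(d)$. Thus $\ab-2/d\le\alpha<\ab$.

The symbols $O$, $\Theta$, $o$ and $\sim$ refer to $d\to\infty$, with $n$ large in terms of $d$, and $\tO$ hides a fixed power of $\log d$. The symbols $O_n$ and $o_n$ refer to $n\to\infty$ with $d$ fixed. The letter $\xi$ stands for any quantity which is $O(d^{-c})$ for every constant $c$.

Expanding $h$ shows that $\ab\sim2d^{-1}\log d$ and that, for $|x-\ab|\le4/d$,
\begin{equation}\label{eq:h}
h(x)=x\log\frac ex-\frac{dx^2}2+\tO(d^{-2}),\qquad h'(x)\sim-\log d,\qquad e^{-dx}=\Theta(\ab^2).
\end{equation}
We keep $x$ in this interval. Note that
\begin{equation}\label{eq:tail}
\sum_{j\ge k}\binom djx^j\le2^dx^{d/2}=d^{-(1/2-o(1))d}.
\end{equation}
Put
\[ Z_0=\sum_{i=1}^{k-1}\binom{d-1}ix^i,\qquad Z_1=\lambda+\sum_{i\ge k}\binom{d-1}ix^i\lambda^{k-i}. \]
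Then $P=(1+x)Z_0+(1+x/\lambda)Z_1$ and $\partial_xP=d(Z_0+Z_1/\lambda)$, so
\[ \partial_x\Phi=d\,(1-1/\lambda)(xZ_0-Z_1)/(PQ). \]
For $\lambda\ge1$ we have $Z_0=(1+x)^{d-1}-1+\xi$ and $Z_1=\lambda+\xi$, and the partial derivatives of these error terms are also $\xi$. So $\partial_x\Phi=0$ has exactly one solution $\lambda=\lambda(x)>1$. It satisfies
\[ \lambda=x\big((1+x)^{d-1}-1\big)+\xi=\Theta(1/\ab),\qquad(\log\lambda)'\sim d,\qquad P=QZ_0. \]
In particular $\lambda\le d$.

With this $\lambda$, let $\nu_x$ give mass $x^j\lambda^{\chi(j)}/P$ to each word in $\{0,1\}^d$ with $j$ ones. Since $Z_1=xZ_0$, its type distribution on $(\s n,\s i,\s o,\s b)$ is
\[ \pi_x=(1,\ x,\ x,\ x^2/\lambda)/Q, \]
so $\nu_x$ is balanced. Also $\nu_x(j=0)=x/Q+\xi$ and $\nu_x(j=1)=d\pi_x(\s b)+\xi=\Theta(d\ab^3)$. Define
\[ \beta(x)=\nu_x[w]=\lambda\,\partial_\lambda\Phi=\frac xQ+\frac{dx^2}{2\lambda Q}+\xi. \]
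Both $\beta(x)$ and $\pi_x(\s o)$ equal $x+\tO(d^{-2})$ and have derivative $1+\tO(1/d)$. So for $|\beta-\ab|\le3/d$ there is a unique $x$ with $\beta(x)=\beta$, and we set
\[ \Sigma(\beta)=\Phi(x,\lambda)-\beta\log\lambda. \]
This proves the first assertion of Theorem~\ref{thm:last}, with $\Sigma_d=\Sigma(\alpha)$.

From $P=QZ_0$ we get $\Phi=x+dx^2/2+\tO(d^{-2})$, while $\log\lambda=\log x+dx+\tO(1/d)$. Therefore
\begin{equation}\label{eq:Sigma}
\Sigma(\beta)=h(\beta)+\tO(d^{-2}),\qquad\Sigma'(\beta)=-\log\lambda,\qquad\Sigma''(\beta)\sim-d.
\end{equation}
Thus $\Sigma$ is concave and decreasing, with a unique zero $\beta_0=\ab+\tO(d^{-2})$.

Finally, for every balanced $\nu$,
\begin{equation}\label{eq:gauge}
F(\nu)=\Phi(x,\lambda)-\nu[w]\log\lambda-\KL(\nu\|\nu_x)+\tfrac d2\KL(\pi_\nu\|\pi_x).
\end{equation}
To see this, expand the two relative entropies; the terms in $\log x$ cancel by balance. In particular $F(\nu_x)=\Sigma(\beta(x))$.

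\section{First moment and the effect of cycles}\label{s:first}

Let $\delta=d^{-5/4}$. The next lemma is proved in Section~\ref{ss:max2}.

\begin{lemma}\label{lem:max2}
Let $\nu$ be balanced, with $|\nu(j=0)-\ab|\le3\delta$ and $\nu[j\one\{j=1\text{ or }j\ge k\}]\le3\delta$. Choose $x$ with $\beta(x)=\nu[w]$. Then
\[ F(\nu)\le\Sigma(\nu[w])-c_d\|\nu-\nu_x\|_1^2, \]
where $c_d>0$ depends only on $d$.
\end{lemma}

\subsection{Skeletons}

Lemma~\ref{lem:forest} applies only to forests, so we allow part of the graph to stay unlabelled. Call a vertex \emph{heavy in $S$} if it has degree at least $2d/5$ in $G[S]$, and let $D(S)$ be the sum of these degrees over all heavy vertices.

\begin{lemma}\label{lem:span}
Suppose that at least $3dn/4$ points, including all points of a given set $S$ of $t$ vertices, are paired uniformly at random. Then, for $\ell\le n$,
\[ \Pr\big(e(S)=\ell,\ D(S)=D\big)\le e^{O(t+\ell)}\,d^{-D}\,(d\ell/n)^\ell. \]
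\end{lemma}

\begin{proof}
We choose the $2\ell$ points used by $G[S]$. There are at most $2^t$ choices for the heavy vertices. They number at most $5\ell/d$, so their points can be chosen in at most $2^{5\ell}$ ways. The other points can be chosen in at most $\binom{dt}{2\ell-D}\le d^{2\ell-D}e^t$ ways. The chosen points have at most $(2\ell)^\ell$ pairings, each present with probability at most $(2/(dn))^\ell$.
\end{proof}

A \emph{skeleton} of $G$ is a set $S\subseteq V$ together with a labelling $\omega$ of the points of $V\setminus S$, satisfying the conditions below. Here $n_j$ counts the vertices outside $S$ which receive $j$ warnings.
\begin{itemize}
\item[(S1)] If all points of $S$ are given type $\s n$, then the two ends of every edge have reverse types.
\item[(S2)] $|S|\le e(S)\le\delta n$.
\item[(S3)] $|n_0-\ab n|\le2\delta n$ and $n_1+\sum_{j\ge k}jn_j\le2\delta n$.
\end{itemize}
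It is a \emph{$\beta$-skeleton} if also $\val(\omega)\ge\beta n-\frac78|S|-D(S)$.

\begin{lemma}\label{lem:skeleton}
Fix $\beta$ with $|\beta-\ab|\le2/d$. The sum of $32^{e(S)}$ over all $\beta$-skeletons has expectation $O_n\big(n^{-1/2}e^{n\Sigma(\beta)}\big)$.
\end{lemma}

\begin{proof}
Fix $S$ of size $t\le\delta n$ and a balanced profile $(n_j)$ satisfying (S3). Put $n'=n-t$, and let $\nu$ spread mass $n_j/n'$ evenly over the words with $j$ ones. Let $N$ be the number of null points outside $S$, and put
\[ f(u)=\tfrac12(N+u)\log(N+u)-\tfrac12(dn'+u)\log(dn'+u). \]
By~\eqref{eq:compat} and Stirling's formula, a labelling with this profile satisfies (S1) with probability at most
\[ O_n(\sqrt n)\exp\big(-\tfrac{dn'}2H(\pi_\nu)+f(dt)-f(0)\big). \]
At least $2dn_0$ points are not null. Hence $f'(u)=\frac12\log\frac{N+u}{dn'+u}\le-n_0/n$ on $[0,dt]$, and $e^{f(dt)-f(0)}\le d^{(-2+o(1))t}$ by~\eqref{eq:h}.

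Now fix the value $s=\sum_jn_jw(j)$, and choose $x$ with $\beta(x)=s/n'$. The number of labellings with a given profile is at most $e^{n'H(\nu)}$. It is $O_n(n^{-d/2})e^{n'H(\nu)}$ when $\nu$ lies in a small fixed neighbourhood of $\nu_x$. The total $n'$, the value $s$ and the balance condition determine $n_0,n_2,n_3$ from the other $d-2$ entries. So Lemma~\ref{lem:max2} bounds the sum over profiles by a Gaussian sum in $d-2$ dimensions, plus an exponentially smaller term. The powers of $n$ combine to $n^{1/2}n^{-d/2}n^{(d-2)/2}=n^{-1/2}$. Thus the expected number of labellings of value $s$ satisfying (S1) and (S3) is at most
\[ O_n(n^{-1/2})\,e^{n'\Sigma(s/n')}\,d^{(-2+o(1))t}, \]
uniformly in $s$ and $t$.

Let $\lambda$ correspond to $\beta$. By concavity, and since $\Sigma(\beta)+\beta\log\lambda=\Phi>0$, we have $n'\Sigma(s/n')\le n\Sigma(\beta)+(\beta n-s)\log\lambda$. Summing over $s\in\frac12\mathbb Z$ with $s\ge\beta n-\frac78t-D$ therefore gives at most
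\[ O_n\big(n^{-1/2}e^{n\Sigma(\beta)}\big)\,d^{D-(9/8-o(1))t}. \]

Given (S1), the null points are paired uniformly, so Lemma~\ref{lem:span} applies. For $t\le\ell\le\delta n$ we have
\[ \binom nt\Big(\frac{d\ell}n\Big)^\ell\le\frac{(d\ell)^t}{t!}\,(d\delta)^{\ell-t}\le e^\ell d^{\,t-(\ell-t)/4}. \]
Hence the skeletons with $(|S|,e(S),D(S))=(t,\ell,D)$ contribute at most $O_n(n^{-1/2}e^{n\Sigma(\beta)})$ times
\[ e^{O(\ell)}\,d^{-(1/8-o(1))t-(\ell-t)/4}\le d^{-\ell/9}. \]
This is summable over $\ell\ge0$, $t\le\ell$ and $D\le2\ell$.
\end{proof}

\subsection{Peeling}

A \emph{seed} $(I,J)$ consists of an independent set $I$ with $\big||I|/n-\ab\big|\le d^{-4/3}$ and a set $J\subseteq V\setminus I$ with $|J|\le d^{-3}n$. Given a seed, start with $R=\emptyset$, and write $A=I\setminus R$ and $C=V\setminus(I\cup R)$ at all times. As long as possible, select the least $v\in C$ such that
\begin{itemize}
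\item $v$ has at most one edge to $A$, or
\item $v$ has at least $2d/5$ edges to $V\setminus C$, or
\item $v\in J$,
\end{itemize}
and add $v$ and all its neighbours in $A$ to $R$. This is a variant of the coarsening algorithm of~\cite{DSS}.

There is never an edge between $A$ and $R$. A vertex selected by the first rule brings at most one vertex of $I$ with it, and a vertex selected by the second rule is heavy in $R$ from then on. So at any time, a union $S$ of components of $G[R]$ satisfies $|I\cap S|\le|S\setminus I|+D(S)+d|J'|$, where $J'$ is the set of vertices of $J\cap S$ which are not heavy in $S$. That is,
\begin{equation}\label{eq:half}
|I\cap S|\le\tfrac12\big(|S|+D(S)+d|J'|\big).
\end{equation}
The seed is \emph{good} if the process ends with $|R|+e(R)\le\delta n$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:peel}
The expected number of bad seeds is at most $e^{-\delta n}$.
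\end{lemma}

\begin{proof}
Stop the process as soon as $t+\ell>\delta n$, where $t=|R|$ and $\ell=e(R)$. Then $t+\ell=\delta n+O_n(1)$. Put $D=D(R)\le2\ell$. We fix $t,\ell,D$ and $|A|$, which take polynomially many values.

By~\eqref{eq:half}, $|A|\ge\ab n-(t+D)/2-o(\delta n)$. So by~\eqref{eq:h} the expected number of choices for the independent set $A$ is at most $d^{(t+D)/2+o(\delta n)}$. There are at most $\binom nt\le\delta^{-t}e^{\delta n}$ choices for $R$, and $d^{o(\delta n)}$ choices for $I\cap R$ and $J$.

Given that $A$ is independent, the partners of its points form a uniformly random subset of the other points. They avoid $R$ with probability at most $e^{-dt|A|/n}=d^{(-2+o(1))t}$. Lemma~\ref{lem:span} then applies to the points that remain. The product of all these bounds is $d$ raised to the power
\[ \frac{t+D}2+\frac{5t}4-2t-D-\frac\ell4+o(\delta n)\le-\Big(\frac14-o(1)\Big)\delta n.\qedhere \]
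\end{proof}

Every good seed gives a skeleton $(S,\omega^\circ)$, as follows. Let $A,C,R$ be the final sets, and let $S$ be the union of the components of $G[R]$ which contain a cycle. On the forest $G[R\setminus S]$ use its fixed point. Give label $0$ to all other points of $A\cup(R\setminus S)$. A point of $C$ receives the bit sent by its partner if that partner lies in $A\cup(R\setminus S)$, and receives $0$ otherwise.

Since the process has ended, each $v\in C$ has $2\le j_v<2d/5$, and so sends no warnings. This gives (S1). Conditions (S2) and (S3) follow from $|R|+e(R)\le\delta n$. By Lemma~\ref{lem:forest},
\begin{equation}\label{eq:val}
\val(\omega^\circ)=|A|+W(G[R\setminus S]).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:last} when $\Sigma_d\le0$}

In this case $\beta_0\le\alpha<\ab$. Suppose that $G$ has an orientation with in-degrees in $\{0,k\}$, and let $I$ be its set of leaves. Then $(I,\emptyset)$ is a seed. Suppose that it is good. Restricting the orientation to $G[R\setminus S]$ shows that $W(G[R\setminus S])\ge|I\cap(R\setminus S)|$. By~\eqref{eq:val} and~\eqref{eq:half},
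\[ \val(\omega^\circ)\ge|I\setminus S|\ge\alpha n-\tfrac12\big(|S|+D(S)\big). \]
So $G$ has a bad seed or an $\alpha$-skeleton. By Lemmas~\ref{lem:skeleton} and~\ref{lem:peel}, this has probability at most $e^{-\delta n}+O_n(n^{-1/2}e^{n\Sigma_d})=o_n(1)$.\qed

\section{Second moment}\label{s:second}

Now suppose that $\Sigma_d>0$, that is, $\alpha<\beta_0$. Fix $\beta$ with $\max\{\alpha,\beta_0-d^{-2}\}<\beta<\beta_0$, and let $\beta(x)=\beta$. Then $\Sigma(\beta)>0$ and $\beta=\ab+\tO(d^{-2})$.

For $j\ne2,3$ choose integers $n_j=n\nu_x(j)+O_n(1)$ so that $\sum n_jw(j)\ge\beta n$ and $N_{\s b}$ is even. The conditions $\sum n_j=n$ and $N_{\s i}=N_{\s o}$ prescribe $n_2+n_3$ and $2n_2+3n_3$. They have an integer solution, which also satisfies $n_j=n\nu_x(j)+O_n(1)$. Let $Y$ count the fixed points with this profile. Then
\[ \E Y=e^{n\Sigma(\beta)+O_n(\log n)}. \]

\subsection{Pairs of fixed points}

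Nearly disjoint pairs are handled by the next lemma, which is proved in Section~\ref{ss:max3}. Conditions of this form on couplings appear in~\cite{BBS}. For independent sets, a version valid in a small neighbourhood of the product coupling is~\cite[Lemma~4.2]{CH}.

\begin{lemma}\label{lem:max3}
Fix $c>0$ and let $d$ be large. If $\mu$ is a balanced coupling of $\nu_x$ with itself and $\mu(j=j'=0)\le d^{-2}\log^cd$, then $F(\mu)\le2F(\nu_x)$.
\end{lemma}

Write $e(v,U)$ for the number of edges from $v$ to $U$, and define
\[ \Lambda(G)=\max_{C\subseteq V}\Big(W(G-C)-\sum_{v\in C}\max\{0,\ e(v,V\setminus C)-2d/5\}\Big). \]

\begin{lemma}\label{lem:second}
A.a.s.\ $\Lambda(G)\ge\alpha n$.
\end{lemma}

\begin{proof}
For $\omega$ counted by $Y$, the set $I_\omega=\{v:j_v=0\}$ is independent and has density $a=n_0/n=\ab+\tO(d^{-2})$. Given $G$ and $I_\omega$, the fixed point is determined by the vertices with $j_v=1$ or $j_v\ge k$ and their labels, since these determine every bit sent. Therefore
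\begin{equation}\label{eq:decor}
\text{at most $\exp(\tO(d^{-2})n)$ of these fixed points share the same set $I_\omega$.}
\end{equation}
We split the pairs $(\omega,\omega')$ according to $s=|I_\omega\cap I_{\omega'}|/n_0$. Let $s_0=a\log^cd$ and $s_1=1-d^{-2/5}$, where $c$ is a large absolute constant.

\medskip\noindent\emph{Case 1: $s\le s_0$.}
Averaging the joint empirical distribution over permutations of the $d$ points does not decrease $F$, and makes both marginals $\nu_x+O_n(1/n)$. By Lemma~\ref{lem:max3} and compactness, the expected number of these pairs is at most $e^{2n\Sigma(\beta)+o_n(n)}$.

\medskip\noindent\emph{Case 2: $s_0\le s\le s_1$.}
Fix a partition of $V$ into four classes with proportions $\rho$. By Stirling's formula, the classes at the ends of a random directed edge have a given joint law $\sigma$ with probability at most $n^{O_n(1)}\exp(-\frac{dn}2\KL(\sigma\|\rho\otimes\rho))$. Apply this to the partition generated by two sets of density $a$ whose intersection has density $sa$. If both are independent, then $\sigma$ vanishes on a set of product measure $(2-s^2)a^2$, so the relative entropy is at least $(2-s^2)a^2$.

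Put $L=\log(e/a)$. The number of such pairs of sets is at most
\[ \exp\Big(an\big((2-s)L+s\log\tfrac1s+2(1-s)\log\tfrac1{1-s}\big)\Big), \]
and $da^2/2=aL+\tO(d^{-2})$ by~\eqref{eq:h}. Using~\eqref{eq:decor}, the expected number of pairs $(\omega,\omega')$ with a given $s$ is at most $\exp\big(n(af(s)+\tO(d^{-2}))\big)$, where
\[ f(s)=-s(1-s)L+s\log\tfrac1s+2(1-s)\log\tfrac1{1-s}. \]
On $[s_0,\frac12]$ we have $f(s)/s\le-(1-s)L+\log\frac1s+2$. On $[\frac12,s_1]$ we have $f(s)/(1-s)\le-sL+1+2\log\frac1{1-s}$. Each of these bounds is convex in $s$, and is at most $-1$ at both ends of its interval. So $af(s)\le-a^2\log^cd$ throughout. For large $c$, the expected number of these pairs is therefore $o_n(1)$.

\medskip\noindent\emph{Case 3: $s\ge s_1$.}
Let $I=I_\omega\cap I_{\omega'}$, and let $J$ be the set of vertices with $\max\{j_v,j_v'\}\ge k$. Then $(I,J)$ is a seed. Since $|I_\omega\setminus I|=\tO(d^{-7/5})n$, it follows from~\eqref{eq:decor} that each seed arises from at most $\exp(\tO(d^{-7/5})n)$ pairs. By Lemma~\ref{lem:peel}, the expected number of pairs with a bad seed is $o_n(1)$.

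Suppose that the seed is good, with final sets $A,C,R$ and skeleton $(S,\omega^\circ)$. A vertex of $C$ has at least two edges to $A$ and is not in $J$, so it sends no warnings in $\omega$ or $\omega'$. Hence both labellings restrict to fixed points of $G[R]$, and they vanish at all other points of $A\cup R$. In particular, every vertex of $J$ is heavy in $R$. By Lemma~\ref{lem:forest}, both agree with $\omega^\circ$ except at the points of $S$ and their partners. They are determined by the skeleton and their labels on the $2e(S)$ points of $G[S]$. So each skeleton arises from at most $16^{e(S)}$ pairs.

Moreover, $\val(\omega)=\val(\omega^\circ)+\sum_{v\in S}w(j_v)$, and similarly for $\omega'$. For $v\notin I$, at most one of $j_v,j_v'$ is zero. Also $w(j)\le\frac12$ for $1\le j\le k$, and $w(j)\le j/2$ for $j>k$. Averaging the two identities and using~\eqref{eq:half} with $J'=\emptyset$ gives
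\[ \beta n-\val(\omega^\circ)\le|I\cap S|+\tfrac34|S\setminus I|+\tfrac12D(S)\le\tfrac78|S|+D(S). \]
So $(S,\omega^\circ)$ is a $\beta$-skeleton. By Lemma~\ref{lem:skeleton}, the expected number of pairs with a good seed is $O_n(e^{n\Sigma(\beta)})$. Those with $e(S)>\sqrt n$ contribute only $O_n(2^{-\sqrt n}e^{n\Sigma(\beta)})$.

\medskip
Since $\Sigma(\beta)>0$, the three cases give $\E Y^2\le e^{o_n(n)}(\E Y)^2$. Let $Y^*\le Y$ count those $\omega$ for which the pair $(\omega,\omega)$ has a good seed with $e(S)\le\sqrt n$. Case~3 shows that $\E Y^*=(1-o_n(1))\E Y$. Hence
\[ \Pr(Y^*>0)\ge(\E Y^*)^2/\E Y^2\ge e^{-o_n(n)}. \]

If $Y^*>0$, use the final set $C$ of such a seed in the definition of $\Lambda$. The sum over $C$ vanishes, and~\eqref{eq:val} gives
\[ \Lambda(G)\ge\val(\omega^\circ)+W(G[S])\ge\val(\omega^\circ)-e(S)\ge\beta n-4\sqrt n. \]
Adding or deleting an edge changes $\Lambda$ by at most $1$, so switching two pairs changes it by at most $4$. By~\cite[Theorem~2.19]{W}, $\Pr(|\Lambda-\E\Lambda|\ge u)\le2\exp(-u^2/(16dn))$ for all $u>0$. Therefore $\E\Lambda\ge\beta n-o_n(n)$. As $\beta>\alpha$, a second application of this inequality proves the lemma.
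\end{proof}

\subsection{Proof of Theorem~\ref{thm:last} when $\Sigma_d>0$}

By Friedman's theorem~\cite{Friedman}, a.a.s.\ all nontrivial eigenvalues of $\G_{n,d}$ are at most $2\sqrt{d-1}+1$ in absolute value. Together with Lemma~\ref{lem:second}, the next lemma therefore completes the proof. (Eigenvalues were used to find orientations by Alon and Pra\l at~\cite{AP}.)

\begin{lemma}
Let $G$ be a simple $d$-regular graph whose nontrivial eigenvalues are at most $d/100$ in absolute value. If $2k$ divides $dn$, $0<r\le d/20$ and $\Lambda(G)\ge\alpha n$, then $G$ has a $k$-star decomposition.
\end{lemma}

\begin{proof}
By the expander mixing lemma, independent sets have size at most $n/100$, and every set $U$ of size $un$ satisfies
\begin{equation}\label{eq:mix}
e(U)\le\tfrac d2|U|-\tfrac{99}{200}\,d\,u(1-u)n.
\end{equation}
Call $U$ \emph{small} if $u\le1/10$. Small sets satisfy $e(U)\le d|U|/10$.

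Take a set $C$ and an orientation of $G-C$ attaining $\Lambda(G)$. Let $A$ be the independent set of vertices of $G-C$ with in-degree $0$, and put $f(U)=e(U)-k|U\setminus A|$. For small $U$,
\[ e(U)\le\sum_{v\in U\cap C}\Big(\frac d{10}+e(v,V\setminus C)\Big)+\sum_{v\in U\setminus C}d^-(v). \]
As $d/10+2d/5<k$, the maximum $f^*$ of $f$ over small sets is at most $|A|-\Lambda(G)$.

Suppose that $f^*>0$. Since $|A|\le n/100$, we have $f(U)<0$ for $1/20\le u\le1/10$. So the union of two maximisers is small. As $f$ is supermodular, the intersection of two maximisers is again a maximiser. The smallest maximiser contains a vertex of $A$, because $f\le0$ on small sets disjoint from $A$. Removing this vertex from $A$ decreases $f^*$ by at least $1$.

Repeating this step, we reach $f^*=0$ with $|A|\ge\Lambda(G)\ge\alpha n$. Remove further vertices until $|A|=\alpha n$; this does not increase $f$. If $U$ is not small, then~\eqref{eq:mix} gives
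\[ e(U)\le\tfrac d2|U|-\tfrac r2(n-|U|)=k(|U|-|A|)\le k|U\setminus A|. \]
So $e(U)\le k|U\setminus A|$ for every $U$.

Hakimi's theorem~\cite{Hakimi} says that a graph has an orientation with in-degrees at most given nonnegative integers $c_v$ if and only if $e(U)\le\sum_{v\in U}c_v$ for all $U$. Apply it with $c_v=0$ on $A$ and $c_v=k$ elsewhere. These bounds sum to $dn/2$, so all of them are attained.
\end{proof}

\section{Global maxima}\label{s:max}

Let $\psi(z)=(1+z)\log(1+z)-z$ for $z\ge-1$, and $\Psi(a,b)=b\,\psi(a/b-1)$. Then $\KL(\nu\|\nu')=\sum_y\Psi(\nu(y),\nu'(y))$. The formula $\psi(z)=z^2\int_0^1\frac{1-s}{1+sz}\,ds$ shows that $\psi(z)/z^2$ is decreasing, with value $1$ at $z=-1$ and $1/2$ at $z=0$. We also use the elementary bounds
\begin{equation}\label{eq:Psi}
\Psi(a,b)\ge\frac{(a-b)^2}{2\max\{a,b\}},\qquad\Psi(a,b)\ge(\sqrt a-\sqrt b)^2.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:max1}}\label{ss:max1}

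In this subsection $d$ need not be large. Put $m=r/d=\alpha/(1-\alpha)$, so that~\eqref{eq:explicit} reads $\log(1/\alpha)\ge\frac r2(1+2m)$. Since $\log7<2$, this forces $m\le1/6$.

Given $\bvec\in K$, write $\beta=(1-\alpha)^2+\theta\alpha(1-\alpha)$ with $-m\le\theta\le1$, and $\gamma=\frac d4(1+t)$ with $|t|\le1$. Substitution gives
\begin{equation}\label{eq:gap}
\varphi(\bvec^*)-\varphi(\bvec)=\Gamma(\theta)+\beta\KL(\bvec/\beta\,\|\,p)-\tfrac d2\zeta(t),
\end{equation}
where
\[ \Gamma(\theta)=\alpha^2\psi(\theta/m)+2\alpha(1-\alpha)\psi(-\theta)+(1-\alpha)^2\psi(\theta m). \]
We bound the three terms in turn.

First, for $\theta\ge0$ the monotonicity of $\psi(z)/z^2$ gives
\[ \Gamma(\theta)\ge\theta^2\big(\alpha^2\psi(1/m)+\alpha(1-\alpha)\big)=\theta^2\alpha\log(1/\alpha). \]
For $\theta<0$ the first term of $\Gamma$ is at least $\theta^2(1-\alpha)^2/2$. As $\alpha\le1/7$, the same bound holds.

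Second, $p$ is the law of the number of marked items in $d-k$ draws without replacement from $d$ items, of which $k$ are marked. We argue as in Serfling~\cite{Serfling}. The $j$th increment of the Doob martingale lies in an interval of length $k/(d-j)$. The squares of these lengths sum to
\[ k^2\sum_{i=k}^{d-1}\frac1{i^2}\le\frac{k^2(d-k)}{(k-\frac12)(d-\frac12)}\le\frac k2, \]
because $(2k-1)(d-\frac12)\ge d^2\ge4k(d-k)$. The mean of $k-i$ is $k^2/d$ under $p$, and $\gamma/\beta$ under $\bvec/\beta$. Hoeffding's lemma and~\eqref{eq:DV} now give
\[ \beta\KL(\bvec/\beta\,\|\,p)\ge\frac{4\beta}k\Big(\frac\gamma\beta-\frac{k^2}d\Big)^2=\frac{d^2(t-\theta m)^2}{4\beta k}\ge\frac d2(t-\theta m)^2. \]

Third, we claim that
\begin{equation}\label{eq:quartic}
\zeta(t)\le(t-u)^2+u^2+5u^4\qquad\text{for }|t|\le1,\ |u|\le1/6.
\end{equation}
We may assume that $t,u\ge0$. Put $z=t-2u$. By~\eqref{eq:zeta} it suffices to show that $t^4\le25u^4+\frac52z^2$, which is clear if $z\le0$. Otherwise write
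\[ t^4=16u^4+32u^3z+(24u^2+8uz+z^2)z^2. \]
If $z\le\frac12$, the bracket is at most $1.6$, and $32u^3z\le9u^4+\frac{256}9u^2z^2\le9u^4+0.8z^2$. If $\frac12\le z\le1-2u$, the bracket is at most $1+4u+12u^2\le2$, and $32u^3z\le0.3z^2$. This proves~\eqref{eq:quartic}.

Taking $u=\theta m$ and combining the three bounds,
\[ \varphi(\bvec^*)-\varphi(\bvec)\ge\theta^2\alpha\Big(\log\frac1\alpha-\frac r2(1+m)(1+5m^2)\Big). \]
Since $(1+m)(1+5m^2)<1+2m$, this is positive unless $\theta=0$. If $\theta=0$, we use $\zeta(t)\le0.7t^2$ in place of~\eqref{eq:quartic}. Then~\eqref{eq:gap} is at least $0.3\beta\KL(\bvec/\beta\,\|\,p)$, which is positive unless $\bvec=\bvec^*$.\qed

\subsection{Proof of Lemma~\ref{lem:max2}}\label{ss:max2}

Both $\pi_\nu(\s o)$ and $\nu[w]$ equal $\ab+O(\delta)$. Choose $y$ with $\pi_y(\s o)=\pi_\nu(\s o)$, and put $\mathcal K=\KL(\nu\|\nu_y)$ and $\Delta=\nu[w]-\beta(y)$. By~\eqref{eq:gauge} at $y$, and Taylor's theorem with~\eqref{eq:Sigma},
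\begin{equation}\label{eq:one}
F(\nu)\le\Sigma(\nu[w])+O(d\Delta^2)-\mathcal K+\tfrac d2\KL(\pi_\nu\|\pi_y).
\end{equation}
We compare the second and fourth terms with $\mathcal K$. Write $\#_\sigma$ for the number of points of type $\sigma$ in a word.

Let $f=w-\#_{\s o}/d$, so that $\Delta=\nu[f]-\nu_y[f]$. Since $|f|\le j\one\{j=1\text{ or }j\ge k\}$, we have $\Delta=O(\delta)$, and $\nu_y[f^2e^{|f|}]=\tO(d^{-2})$ by~\eqref{eq:tail}. Apply~\eqref{eq:DV} to $sf$ with $s=d^{6/5}\Delta\in[-1,1]$. This gives
\begin{equation}\label{eq:Delta}
\mathcal K\ge s\Delta-\tO(d^{-2})s^2\ge\tfrac12d^{6/5}\Delta^2.
\end{equation}

Next let $a=\nu[\#_{\s b}]\le3\delta$ and $a'=\nu_y[\#_{\s b}]=d^{-2+o(1)}$. Put $z=(a/a')^{3/5}$, so that $z\le d^{0.46}$. We have $\#_{\s b}\le1$ unless $j>k$. Hence Taylor's theorem and~\eqref{eq:tail} give
\begin{align*}
\nu_y[z^{\#_{\s b}}]-1&\le a'(z-1)+d^{\,2+0.46d-(1/2-o(1))d}\,(z-1)^2\\
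&\le\tfrac35a'(z^{5/3}-1)=\tfrac35(a-a').
\end{align*}
The second inequality holds because $\frac35z^{5/3}$ has second derivative at least $d^{-1/6}$ on $(0,d^{0.46}]$. Applying~\eqref{eq:DV} to $\#_{\s b}\log z$, as a limit if $a=0$, we obtain
\[ \mathcal K\ge\tfrac35\Psi(a,a'). \]

The laws $\pi_\nu$ and $\pi_y$ agree on $\s i$ and $\s o$. In $d\KL(\pi_\nu\|\pi_y)$, type $\s b$ contributes $\Psi(a,a')$. Type $\s n$ contributes at most $2(a-a')^2/d$, which is $o(\Psi(a,a'))$ by~\eqref{eq:Psi}. So the last term of~\eqref{eq:one} is at most $(\frac56+o(1))\mathcal K$. With~\eqref{eq:Delta}, this shows that $F(\nu)\le\Sigma(\nu[w])-\mathcal K/10$.

Finally, $\|\nu-\nu_y\|_1^2\le2\mathcal K$ by Pinsker's inequality. Also $|x-y|=O(|\Delta|)$, and $\nu_x$ is a smooth function of $x$. By~\eqref{eq:Delta}, $\|\nu-\nu_x\|_1^2$ is therefore at most $\mathcal K$ times a constant depending on $d$.\qed

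\subsection{Proof of Lemma~\ref{lem:max3}}\label{ss:max3}

We need two more tools. Since $|\psi'(z)|\le2|z|$ on $[-\frac12,\infty)$ and $\psi$ is $\frac34$-H\"older on $[-1,0]$,
\begin{equation}\label{eq:holder}
|\psi(z)-\psi(z')|=O\big((|z|+|z'|)^{5/4}|z-z'|^{3/4}\big)\qquad\text{for }z,z'\ge-1.
\end{equation}

\begin{lemma}\label{lem:fill}
Let $\rho$ be a positive distribution on a finite set $\mathcal A$, and let $\mu,\mu_0$ be measures on a proper subset $T$ of $\mathcal A^d$. Suppose that $\mu_0=c\rho^{\otimes d}$ on $T$, where $c>0$. Put $m=c+(\mu-\mu_0)(T)$ and $y_a=(\mu-\mu_0)[\#_a/d-\rho_a]$, where $\#_a$ counts the letter $a$. Then
\[ \sum_{u\in T}\Psi(\mu(u),\mu_0(u))\ge d\sum_{a\in\mathcal A}m\rho_a\,\psi\Big(\frac{y_a}{m\rho_a}\Big). \]
\end{lemma}

\begin{proof}
Extend both measures to $\mathcal A^d$ by making them equal to $c\rho^{\otimes d}$ outside $T$. The left side is unchanged, and it equals $m\KL(\mu/m\,\|\,\rho^{\otimes d})+\Psi(m,c)$. The average one-letter marginal of $\mu/m$ is $\rho+y/m$. The bound follows from convexity of relative entropy and its superadditivity with respect to a product measure.
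\end{proof}

Write $\nu=\nu_x$, $\pi=\pi_x$, $p=\pi_{\s i}=\pi_{\s o}\sim\ab$ and $\mu_0=\nu\otimes\nu$. Since
\[ 2F(\nu)-F(\mu)=\KL(\mu\|\mu_0)-\tfrac d2\KL(\pi_\mu\|\pi\otimes\pi), \]
we must compare a vertex term with an edge term. For types $\sigma,\tau$ put
\[ \Delta_{\sigma\tau}=\pi_\mu(\sigma,\tau)-\pi_\sigma\pi_\tau,\qquad\Psi_{\sigma\tau}=\Psi(\pi_\mu(\sigma,\tau),\pi_\sigma\pi_\tau). \]
The rows and columns of $(\Delta_{\sigma\tau})$ sum to zero. By balance, $\Delta_{\s{ii}}=\Delta_{\s{oo}}$; call this number $\Delta$.

Divide the words into classes $\s L$ ($j=0$), $\s F$ ($j=1$), $\s C$ ($2\le j<k$) and $\s H$ ($j\ge k$). For a set $T$ of pairs of words, let $\mathcal K_T=\sum_{u\in T}\Psi(\mu(u),\mu_0(u))$. Define $\eps\ge0$ by
\[ \KL(\mu\|\mu_0)=\mathcal K_{\s{CC}}+\eps^2. \]
All errors will be measured against $\eps$.

\medskip\noindent\textbf{Step 1: deviations.}
Write $\partial f=(\mu-\mu_0)[f]$. If $f$ vanishes on $\s{CC}$, then~\eqref{eq:Psi} and the Cauchy--Schwarz inequality give $|\partial f|\le\eps\sqrt{2(\mu+\mu_0)[f^2]}$.

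We have $\nu(\s L)=p+\xi$, $\nu(\s F)=\tO(d^{-2})$ and $\nu(j>\log^2d)=\xi$. By hypothesis, the event that neither word is in $\s C$ has mass $\tO(d^{-2})$ under both $\mu$ and $\mu_0$. So the following hold for $f\ge0$, and also with the two words exchanged.
\begin{itemize}
\item[(a)] If $f\le\one\{\text{neither word is in }\s C\}$, then $\partial f=\tO(\min\{d^{-2},\eps d^{-1}\})$.
\item[(b)] If $f\le\frac jd\one\{\text{the second word is not in }\s C\}$, then $\partial f=\tO(\min\{d^{-2},\eps d^{-3/2}\})$. Here $j$ refers to the first word.
\item[(c)] If $f\le\one\{\text{some word is in }\s H\}$, then $\partial f=\xi\min\{1,\eps\}$.
\end{itemize}
Bound (a) applies to $\Delta_{\sigma\tau}$ for $\sigma,\tau\in\{\s o,\s b\}$, and so to $\Delta$. Bound (b) applies to $\Delta_{\s{io}},\Delta_{\s{ib}},\Delta_{\s{oi}},\Delta_{\s{bi}}$. As $\mu$ and $\mu_0$ have the same marginals, bound (a) also holds for $\partial\one_{\s{CC}}$ and $\partial\one_{\s{CL}}$, and bound (b) holds for $\partial(\frac jd\one_{\s{CC}})$.

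\medskip\noindent\textbf{Step 2: the edge term.}
We have $\Delta_{\s{in}}=-\Delta+\tO(\eps d^{-3/2})$, and also $\Delta_{\s{in}}=\tO(d^{-2})$. Expanding $\psi$ at zero,
\begin{equation}\label{eq:in}
d\Psi_{\s{in}}=\big(1+\tO(1/d)\big)\frac{d\Delta_{\s{in}}^2}{2p}=\frac{d\Delta^2}{2p}+o(\eps^2).
\end{equation}
The same holds for $\s{ni}$, and by balance for $\s{on}$ and $\s{no}$. Also $\Delta_{\s{nn}}=\tO(\eps/d)$, so $d\Psi_{\s{nn}}=o(\eps^2)$.

For $\tau\ne\s n$ we have $\Delta_{\s b\tau}/(\pi_{\s b}\pi_\tau)\le1/\pi_\tau$. The monotonicity of $\psi(z)/z^2$ then gives $\Psi_{\s b\tau}\ge(\log(1/\pi_\tau)-1)\Delta_{\s b\tau}^2/\pi_{\s b}$. Hence
\[ \Psi_{\s{bn}}\le\frac2{\pi_{\s b}}\Big(\sum_{\tau\ne\s n}\Delta_{\s b\tau}\Big)^2=o(1)\sum_{\tau\ne\s n}\Psi_{\s b\tau}, \]
and similarly for $\s{nb}$. With $\mathcal T=\{\s{io},\s{oi},\s{ib},\s{bi},\s{ob},\s{bo},\s{bb}\}$, we conclude that
\begin{equation}\label{eq:edge}
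\tfrac d2\KL(\pi_\mu\|\pi\otimes\pi)\le d\Psi_{\s{ii}}+\frac{d\Delta^2}p+\big(\tfrac12+o(1)\big)\,d\sum_{\sigma\tau\in\mathcal T}\Psi_{\sigma\tau}+o(\eps^2).
\end{equation}

\medskip\noindent\textbf{Step 3: the class $\s{CC}$.}
Let $q=x/(1+x)$ and $\kappa=(1+x)^d/P$. On $\s C$, the measure $\nu$ is $\kappa$ times the law of $d$ independent Bernoulli$(q)$ bits. Since $P=QZ_0$, we have $\kappa q=p(1+\tO(d^{-2}))$.

Apply Lemma~\ref{lem:fill} to $T=\s{CC}$, with $\mathcal A=\{0,1\}^2$ and $c=\kappa^2$. By Step~1,
\[ m\rho_{11}=p^2(1+\tO(d^{-2})),\qquad y_{11}=\Delta+\tO(\eps d^{-3}). \]
Thus $z=\Delta/p^2$ is $\tO(\eps d)$, and $y_{11}/(m\rho_{11})=z+\tO(\eps/d)$. By~\eqref{eq:holder}, the letter $11$ contributes $d\Psi_{\s{ii}}+\tO(d^{-1/2}\eps^2)$.

Next, $\#_{10}=j-\#_{11}$. So Step~1 gives $y_{10}=-\Delta+\tO(\eps d^{-3/2})$ and $y_{10}=\tO(d^{-2})$, while $m\rho_{10}=p(1+\tO(1/d))$. As in~\eqref{eq:in}, the letter $10$ contributes $d\Delta^2/(2p)+o(\eps^2)$, and so does $01$. Therefore
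\begin{equation}\label{eq:CC}
\mathcal K_{\s{CC}}\ge d\Psi_{\s{ii}}+\frac{d\Delta^2}p-o(\eps^2).
\end{equation}

\medskip\noindent\textbf{Step 4: the other classes.}
When neither word is in $\s H$, the seven elements of $\mathcal T$ occur only in the classes $\s{CL},\s{LC},\s{CF},\s{FC},\s{LF},\s{FL},\s{FF}$, respectively. We claim that each $\sigma\tau\in\mathcal T$ and its class $T$ satisfy
\begin{equation}\label{eq:other}
\mathcal K_T\ge d\Psi_{\sigma\tau}-o(\eps^2).
\end{equation}

For $T=\s{CL}$, apply Lemma~\ref{lem:fill} to the first word, with $\mathcal A=\{0,1\}$ and $c=\kappa\nu(\s L)$. By Step~1, $mq=p^2(1+\tO(1/d))$ and $y_1=\Delta_{\s{io}}+\tO(\eps d^{-2})$. Thus $z=\Delta_{\s{io}}/p^2$ is $\tO(\eps d^{1/2})$, and $y_1/(mq)=z+\tO(\eps)$. By~\eqref{eq:holder}, the letter $1$ contributes $d\Psi_{\s{io}}+\tO(d^{-3/8}\eps^2)$. The class $\s{LC}$ is symmetric.

In each of the other five classes, at most one point has the type pair $\sigma\tau$. Let $T'\subseteq T$ be the event that there is one. Then $\mu_0(T')=d\pi_\sigma\pi_\tau+\xi$, and $\partial\one_{T'}=d\Delta_{\sigma\tau}+\xi\eps$ by (c). The log-sum inequality gives $\mathcal K_T\ge\Psi(\mu(T'),\mu_0(T'))$. As $\pi_\sigma\pi_\tau\ge d^{-6}$ and $\Delta_{\sigma\tau}=O(\eps)$, the right side is $d\Psi_{\sigma\tau}+\xi\eps^2$ by~\eqref{eq:holder}. This proves~\eqref{eq:other}.

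\medskip
The seven classes are disjoint from each other and from $\s{CC}$. So~\eqref{eq:other} gives $d\sum_{\mathcal T}\Psi_{\sigma\tau}\le(1+o(1))\eps^2$. Combining this with~\eqref{eq:edge} and~\eqref{eq:CC},
\[ \tfrac d2\KL(\pi_\mu\|\pi\otimes\pi)\le\mathcal K_{\s{CC}}+\big(\tfrac12+o(1)\big)\eps^2\le\KL(\mu\|\mu_0). \]
This proves Lemma~\ref{lem:max3}.\qed

\end{document}
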